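# A necessary and sufficient thermodynamic stability criterion for a quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesi, Loss, Bravyi and Terhal bounded the storage time of a quantum memory from below in terms of a Gibbs expectation value. We replace their sufficient condition by one that is also necessary. For any Hamiltonian and any Markovian bath obeying detailed balance, let $\gamma$ be the minimum of the Dirichlet form over normalized operators $W$ with $W^2=0$. We prove that the storage time of a qubit, optimized over all encodings and decoders, lies between $c/\gamma$ and $C\Lambda/\gamma$. Here $\Lambda=O(n)$ for an extensive $n$-qubit Hamiltonian at fixed temperature, and this factor cannot be removed. The constants depend only on the target fidelity, which may lie anywhere above the classical limit. A finite-time version holds without detailed balance. For stabilizer codes with bounded weight and degree, the criterion reduces to a conditional Gibbs weight of bad syndromes.

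## 1. Introduction

A self-correcting memory must hold a qubit for a long time in contact with a heat bath. Slow thermalization is not enough for this: a ferromagnet thermalizes very slowly and holds only a classical bit. One would like an equilibrium quantity that determines the lifetime of a qubit, in the way that the spectral gap of the master equation determines the mixing time.

The known equilibrium criteria are sufficient conditions. Building on the analysis of the 4D toric code in [1], Chesi, Loss, Bravyi and Terhal [2] considered two anticommuting observables that commute with the Hamiltonian and are protected from the bath on an invariant subspace $P$. They proved a storage time of order $1/(\|\mathcal L\|_1\epsilon_{\rm qmem})$, where $\mathcal L$ is the Lindblad operator and $\epsilon_{\rm qmem}$ is the Gibbs weight outside $P$. Related estimates underlie the results on the cubic code [3] and the three-dimensional memory of [4]. Quantum bottleneck theorems [5, 6] give slow mixing in greater generality. Most recently, the approach was extended to perturbed stabilizer Hamiltonians [7–10], and Morris and Malz [10] generalized the framework of [2] to Gibbs states that do not commute with the checks. When such a condition fails, it remains possible that another encoding or decoder works.

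Upper bounds on the storage time have come from other quantities. Bounds on mixing and entanglement-breaking times use the spectral gap or related functional inequalities [11–13], and quantum Cheeger inequalities relate the gap to a conductance [14, 15]. These do not distinguish a slow bit from a slow qubit. There is also a ceiling, in terms of linear size, valid for all local Hamiltonians [16]. The theories of metastable manifolds [17] and almost idempotent channels [18] do identify quantum degrees of freedom, but they assume a separation of time scales.

In this paper we show that a single variational quantity bounds the optimal storage time from both sides. No code structure, locality or separation of time scales is assumed. To our knowledge this is the first such characterization. It implies that, under detailed balance, any lower bound on the storage time can be reproduced within a factor $O(n)$ by one trial operator.

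The main new step is Proposition 1, which converts two slow operators with a large commutator into a slow operator whose square is exactly zero. It is a dimension-free, quantitative form of Kaplansky's observation that every noncommutative C*-algebra contains a nonzero element of square zero. The other tools are known in some form, and we credit them where they appear.

Section 2 fixes the setting and Section 3 states and proves the criterion. Section 4 recovers the storage time of [2] for subsystem codes and proves a converse for stabilizer codes. Section 5 treats gapped Hamiltonians and shows that the criterion is sharp.

## 2. Master equations and storage time

The memory has a finite-dimensional Hilbert space $\mathcal H$, a Hamiltonian $H$, and a Gibbs state $\rho\propto e^{-\beta H}$ with $\beta<\infty$. Put
$$\Lambda=\ln\left(2\|\rho^{-1}\|\right).$$
For $n$ qubits, $\Lambda\le(n+1)\ln2+2\beta\|H\|$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. Adjoints of superoperators refer to $\langle X,Y\rangle=\mathrm{Tr}\,X^\dagger Y$.

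The evolution is $\Phi_t=e^{t\mathcal L}$, where $\mathcal L$ is any Lindblad generator, including its Hamiltonian part, with $\mathcal L(\rho)=0$. For a superoperator $\Psi$ define
$$\tilde\Psi(X)=\rho^{-1/4}\,\Psi(\rho^{1/4}X\rho^{1/4})\,\rho^{-1/4}.$$
The *Dirichlet form* of $\mathcal L$ is
$$\mathcal E(X)=-\mathrm{Re}\,\langle X,\tilde{\mathcal L}(X)\rangle .$$
It is nonnegative, as Lemma 1 below also shows.

We say that $\mathcal L$ obeys *detailed balance* in either of two cases:

- $\tilde{\mathcal L}$ is self-adjoint. This is KMS symmetry, which holds for the Gibbs sampler of [19]. We then put $\mathcal L_0=\mathcal L$.
- $\mathcal L=-i[H,\cdot]+\mathcal L_0$, where $\tilde{\mathcal L}_0$ is self-adjoint and $\mathcal L_0$ commutes with $[H,\cdot]$.

The second case includes the Davies generator [20],
$$\mathcal L_0(X)=\sum_{k=1}^K\sum_\nu h(k,\nu)\left(A_{k,\nu}XA_{k,\nu}^\dagger-\tfrac12\{A_{k,\nu}^\dagger A_{k,\nu},X\}\right).$$
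The couplings $A_k=\sum_\nu A_{k,\nu}$ are Hermitian, with $\|A_k\|\le1$ and $[H,A_{k,\nu}]=-\nu A_{k,\nu}$. The rates obey $0\le h\le h_{\max}$ and $h(k,-\nu)=e^{-\beta\nu}h(k,\nu)$. Using $\rho^zA_{k,\nu}\rho^{-z}=e^{\beta\nu z}A_{k,\nu}$ and expanding the squares, one finds
$$\mathcal E(X)=\frac12\sum_{k,\nu}\left\|\sqrt{h(k,\nu)}\,A_{k,\nu}X-\sqrt{h(k,-\nu)}\,XA_{k,\nu}\right\|_2^2. \tag{1}$$
For $X=O\rho^{1/2}$ this is a thermal expectation value:
$$\mathcal E(O\rho^{1/2})=\frac12\sum_{k,\nu}h(k,\nu)\,\mathrm{Tr}\left(\rho\,[A_{k,\nu},O]^\dagger[A_{k,\nu},O]\right). \tag{2}$$

We test the memory by storing half of a Bell pair $\phi=|\phi\rangle\langle\phi|$. The other half is a reference qubit, on which all maps act trivially. For a state $\omega$ on $\mathbb C^2\otimes\mathcal H$, define
$$\mathcal F(\omega)=\max_{\Phi_{\rm out}}\,\langle\phi|\Phi_{\rm out}(\omega)|\phi\rangle,\qquad F(t)=\max_{\Phi_{\rm in}}\,\mathcal F\big(\Phi_t\Phi_{\rm in}(\phi)\big).$$
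The maxima run over all decoding and encoding channels. The function $F$ is nonincreasing, and a perfect classical memory achieves the value $1/2$. For $1/2<f<1$, the *storage time* is
$$\tau_f=\sup\{t:F(t)\ge f\}.$$

## 3. Relaxation rate for general quantum memories

**Definition 1.** The *quantum relaxation rate* of $\mathcal L$ is
$$\gamma=\min\left\{\mathcal E(W):\ W^2=0,\ \|W\|_2=1\right\}.$$

The constraint has a simple meaning. If $W^2=0$, the range of $W$ lies in its kernel. Its singular value decomposition therefore reads
$$W=\sum_jw_j\,|1,j\rangle\langle0,j|,$$
with all the vectors $|a,j\rangle$ orthonormal. The label $a\in\{0,1\}$ is a virtual qubit, and $W$ defines the encoding
$$\Phi_W(\eta)=\eta\otimes\sum_jw_j^2\,|j\rangle\langle j| . \tag{3}$$
The thermal encoding of [1, 2] is the special case $W\propto(\tilde X+i\tilde Z)\rho^{1/2}$, where $\tilde X,\tilde Z$ are the protected observables.

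Our main result is the following. Throughout, $c_f=\big(300/(f-\tfrac12)\big)^6$; we have not optimized this constant.

**Theorem 1.** *For every Lindblad generator with $\mathcal L(\rho)=0$ and every $t>0$,*
$$F(t)\le\frac12+300\left(\frac{\Lambda}{\gamma t}\right)^{1/6}. \tag{4}$$
*If $\mathcal L$ obeys detailed balance, then also $F(t)\ge e^{-2\gamma t}$. Hence, for all $1/2<f<1$,*
$$\frac{\ln(1/f)}{2\gamma}\ \le\ \tau_f\ \le\ \frac{c_f\Lambda}{\gamma}. \tag{5}$$

Here and below $1/0=\infty$. Under detailed balance, a family of memories with $\beta\|H\|\le\mathrm{poly}(n)$ thus has a superpolynomial storage time if and only if $\gamma$ is superpolynomially small.

The theorem of [2] does not assume detailed balance. In that generality we obtain a two-sided statement from the finite-time quantity
$$g(t)=\min\left\{1-\|\tilde\Phi_t(W)\|_2^2:\ W^2=0,\ \|W\|_2=1\right\}.$$

**Theorem 2.** *For every Lindblad generator with $\mathcal L(\rho)=0$, every $t>0$ and every integer $m\ge1$,*
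$$F(t)\ge(1-g(t))^2,\qquad F(mt)\le\frac12+300\left(\frac{\Lambda}{m\,g(t)}\right)^{1/6}.$$
*In particular, let $t_f$ be the first time at which $g$ reaches $1-\sqrt f$. Then*
$$t_f\le\tau_f\le\left(1+\frac{c_f\Lambda}{1-\sqrt f}\right)t_f .$$

The criterion has three operational consequences.

**Corollary 1.** *Fix $1/2<f<1$.*

*(a) Suppose a Davies generator has $F(T)\ge f$. Then one fixed encoding of the form (3) has fidelity at least $\exp(-2c_f\Lambda t/T)$ at all times $t$. Its decoder undoes the free evolution and traces out $j$.*

*(b) Suppose $\mathcal L$ obeys detailed balance. Let $\mathcal L'$ fix $\rho$ and have Dirichlet form $\mathcal E'\ge b\,\mathcal E$ with $b>0$. Then $\tau_f'\le\dfrac{2c_f\Lambda}{b\ln(1/f)}\,\tau_f$.*

*(c) Suppose the evolution is interrupted finitely many times by arbitrary control channels on the memory, and fidelity $f$ is achieved at time $T$. Let $\mathcal W$ be the sum of the changes that the controls cause in the free energy of the memory's reduced state. Then $\beta\mathcal W\ge\gamma T/c_f-\Lambda$.*

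By (a), a memory that barely beats the classical limit at time $T$ contains an almost perfect subsystem qubit for $t\ll T/(c_f\Lambda)$.

By (b) and (2), changing the rates of a Davies bath by bounded factors changes the storage time by at most a factor $O(\Lambda)$. Adding further Gibbs-preserving dissipation, however strong or nonlocal, also gains at most this factor.

By (c), indefinite active error correction must supply free energy at a rate of at least $\gamma/(\beta c_f)$. The cost of maintaining a prescribed state was studied in [21]; the present bound holds for every choice of code.

The proof has three parts, preceded by some facts about Dirichlet forms. Part I turns a slow $W$ into a memory. Part II shows that a slow entangled state yields a slow $W$. Part III shows that every long-lived memory passes through a slow entangled state.

### 3.1 Dirichlet forms of channels

Call a channel $\Psi$ *reversible* if $\Psi(\rho)=\rho$ and $\tilde\Psi$ is self-adjoint. We need two examples. Under detailed balance, $e^{t\mathcal L_0}$ is reversible. In general, let
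$$\hat\Phi_t(X)=\rho^{1/2}\,\Phi_t^\dagger(\rho^{-1/2}X\rho^{-1/2})\,\rho^{1/2}$$
be the Petz recovery channel. Then $\Psi=\hat\Phi_t\Phi_t$ is reversible, since $\tilde\Psi=(\tilde\Phi_t)^\dagger\tilde\Phi_t$.

For a reversible $\Psi$, put
$$Q(X)=\langle X,X-\tilde\Psi(X)\rangle,\qquad g=\min\{Q(W):W^2=0,\ \|W\|_2=1\}.$$
In the second example, $Q(X)=\|X\|_2^2-\|\tilde\Phi_t(X)\|_2^2$ and $g=g(t)$. Always $Q(X^\dagger)=Q(X)$. For an operator on $\mathbb C^d\otimes\mathcal H$, $Q$ is the sum of its values on the $d^2$ blocks.

Part (i) of the next lemma is the derivation representation of Vernooij and Wirth [22]. Part (ii) is the usual Markov property [23]. We include short proofs.

**Lemma 1.**

*(i) There are operators $L_{a,y},R_{a,y}$ such that*
$$Q(X)=\sum_a\int_{\mathbb R}\frac{dy}{2\cosh\pi y}\,\|L_{a,y}X-XR_{a,y}\|_2^2 .$$
*In particular, $q=\sqrt Q$ is a seminorm.*

*(ii) If $X$ is Hermitian on $\mathbb C^d\otimes\mathcal H$, with positive and negative parts $X^\pm$, then $Q(|X|)\le Q(X)$ and $Q(X^\pm)\le Q(X)$.*

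*(iii) For Hermitian $X,Y$ one has $Q(\sqrt{X^2+Y^2})\le2Q(X)+2Q(Y)$.*

**Proof.** Let $r=\rho^{1/2}$. By complete positivity and self-adjointness,
$$\tilde\Psi(X)=\sum_aJ_aXJ_a^\dagger=\sum_aJ_a^\dagger XJ_a$$
for some operators $J_a$. Set
$$L_{a,y}=r^{1/2+iy}J_ar^{-1/2-iy},\qquad R_{a,y}=r^{-1/2+iy}J_ar^{1/2-iy}.$$
Since $\tilde\Psi(r)=r$, we have $\sum_aL^\dagger L=\sum_aRR^\dagger=I$. With $\Theta(X)=rXr^{-1}$, the cross terms are
$$\sum_a(LXR^\dagger+L^\dagger XR)=\sum_\pm\Theta^{\pm1/2+iy}\,\tilde\Psi\,\Theta^{\mp1/2-iy}(X).$$
In an eigenbasis of $\Theta$, each matrix element of $\tilde\Psi$ is multiplied by $(x^{1/2}+x^{-1/2})x^{iy}$, where $x>0$ is a ratio of eigenvalues. Part (i) now follows from
$$\int_{\mathbb R}\frac{x^{iy}\,dy}{2\cosh\pi y}=\frac1{x^{1/2}+x^{-1/2}} .$$

For (ii), expand
$$Q(X^+\pm X^-)=Q(X^+)+Q(X^-)\mp2\langle X^+,\tilde\Psi(X^-)\rangle .$$
The last inner product is nonnegative by complete positivity.

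For (iii), apply (ii) to the Hermitian $3\times3$ block matrix with first row $(0,X,Y)$ and zeros outside the first row and column. The upper left block of its absolute value is $\sqrt{X^2+Y^2}$. ∎

### 3.2 Proof of Theorems 1 and 2: part I

The interpolation arguments here and in part III follow the method used for recoverability in [24].

**Lemma 2.** *Let $\Psi$ be reversible, and let $W^2=0$, $\|W\|_2=1$ and $Q(W)\le1$. Then some encoding and decoder transmit half of a Bell pair through $\Psi$ with fidelity at least $(1-Q(W))^2$. If $\Psi$ commutes with $[H,\cdot]$, one can use $\Phi_W$ and the partial trace over $j$.*

**Proof.** Let $\omega=\Phi_W(\phi)$ and $\xi=\omega^{1/2}$, and let $\Pi=\phi\otimes\sum_j|j\rangle\langle j|$ be the support projector of $\omega$. In block form,
$$\xi=\frac{|Y|+Y}2,\qquad Y=\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix}.$$
Since $|Y|$ is block diagonal, Lemma 1(ii) gives
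$$Q(\xi)=\tfrac14\big(Q(|Y|)+Q(Y)\big)\le Q(W).$$

Let $V_a$ be Kraus operators of $\Psi$. On the strip $0\le\mathrm{Re}\,z\le1/2$, consider the bounded analytic function
$$G(z)=\sum_a\mathrm{Tr}\left[\xi\,\rho^{-z}V_a\rho^{z}\,\xi\,\rho^{1/2-z}V_a^\dagger\rho^{z-1/2}\right].$$
It satisfies $G(1/4)=1-Q(\xi)$ and $G(1/2-\bar z)=\overline{G(z)}$. Put $V_{a,y}=\rho^{-iy}V_a\rho^{iy}$. From $\xi=\xi\Pi$ and the Cauchy–Schwarz inequality,
$$|G(iy)|^2\le\sum_a\|\Pi V_{a,y}\xi\|_2^2\ \sum_a\|\rho^{1/2}V_{a,y}^\dagger\rho^{-1/2}\xi\|_2^2 .$$
The second sum equals $1$, because $\sum_aV_{a,y}\rho V_{a,y}^\dagger=\rho$. The first sum is
$$\mathrm{Tr}\left[\Pi\,\rho^{-iy}\,\Psi(\rho^{iy}\omega\rho^{-iy})\,\rho^{iy}\right]. \tag{6}$$

A fidelity of at least (6) is achievable. Encode with $\Phi_W$ followed by the unitary $\rho^{iy}$. Decode by undoing this unitary and tracing out $j$, with an arbitrary output outside the span of the $|a,j\rangle$.

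By the three-lines theorem, the supremum of (6) over $y$ is at least $G(1/4)^2\ge(1-Q(W))^2$. The optimal encoding and decoder do at least as well. If $\Psi$ commutes with $[H,\cdot]$, then (6) is independent of $y$. ∎

Taking $\Psi=\hat\Phi_t\Phi_t$ and absorbing $\hat\Phi_t$ into the decoder gives $F(t)\ge(1-g(t))^2$.

Under detailed balance, take $\Psi=e^{t\mathcal L_0}$, which differs from $\Phi_t$ by at most a unitary. For the minimizer $W$ in Definition 1, Jensen's inequality gives
$$1-Q(W)=\langle W,e^{t\tilde{\mathcal L}_0}W\rangle\ge e^{-\gamma t}.$$
Hence $F(t)\ge e^{-2\gamma t}$.

### 3.3 Proof of Theorems 1 and 2: part II

In this part, $\Psi$ is any reversible channel with $g>0$.

**Proposition 1.** *If $A,B$ are Hermitian and $\|A\|_2^2+\|B\|_2^2\le1$, then*
$$\|[A,B]\|_1\le94\left(\frac{Q(A)+Q(B)}{g}\right)^{1/6}.$$

**Proof.** Put $q_0^2=Q(A)+Q(B)$ and $N=\sqrt{A^2+B^2}$, so that $\|N\|_2\le1$. Both sides of the claim are continuous in $A$ and $B$, so we may assume $N>0$.

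For $X\in\{A,B\}$ and real $\theta$, let
$$X_\theta=X-\theta N .$$
This operator is invertible except at finitely many $\theta$. Let $P_\pm$ project onto its positive and negative eigenspaces, and define
$$\kappa=\max_{X\in\{A,B\}}\ \max_{Y\in\{A,B,N\}}\ \int_{-1}^1\|P_-YP_+\|_2\,d\theta .$$
The operators $P_-YP_+$ have square zero. We first show that they control the commutator. They need not be slow, so we then smooth the projectors while keeping the square exactly zero.

*Step 1: the commutator is at most $(4+\sqrt2)\kappa$.* Operator monotonicity of the square root gives $-N\le X\le N$. Therefore $|X_1|-|X_{-1}|=-2X$.

Let $U_\theta=P_+-P_-$. Differentiate $|X_\theta|^2=X_\theta^2$ and take matrix elements in an eigenbasis of $X_\theta$, with eigenvalues $x_i$. This gives
$$\left(\frac{d|X_\theta|}{d\theta}+U_\theta N\right)_{ij}=\left(\mathrm{sgn}\,x_i-\frac{x_i+x_j}{|x_i|+|x_j|}\right)N_{ij}.$$
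The coefficient vanishes when $x_i$ and $x_j$ have the same sign. Otherwise the absolute values of the $(i,j)$ and $(j,i)$ coefficients add up to $2$. The matrix on the left thus has Hilbert–Schmidt norm at most $2\|P_-NP_+\|_2$.

Let $a$ and $b$ be the Hermitian contractions $\frac12\int_{-1}^1U_\theta\,d\theta$ for $X=A$ and $X=B$, respectively. Integrating over $\theta$ gives
$$\|A-aN\|_2\le\kappa,\qquad\|B-bN\|_2\le\kappa,$$
and the same bounds hold for the adjoints $A-Na$ and $B-Nb$. Moreover $\|[U_\theta,B]\|_2=2\sqrt2\,\|P_-BP_+\|_2$, so $\|[a,B]\|_2\le\sqrt2\,\kappa$. Now write
$$[A,B]=[A-Na,B]+N[a,B]+[N,B]\,a,$$
$$[N,B]=N(B-bN)-(B-Nb)N .$$
The Cauchy–Schwarz inequality gives
$$\|[A,B]\|_1\le(4+\sqrt2)\,\kappa. \tag{7}$$

*Step 2: slow operators of square zero.* Fix $X$, $Y$, $|\theta|\le1$ and $0<\varepsilon\le1$. Define
$$M=\sqrt{X_\theta^2+\varepsilon^2N^2},\qquad C_-=X_\theta^-M^{-1},\qquad C_+=M^{-1}X_\theta^+,\qquad W_\theta=C_-YC_+ .$$
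Since $X_\theta^+X_\theta^-=0$, we have $W_\theta^2=0$. The inequalities $(X_\theta^\pm)^2\le M^2$ and $\varepsilon^2Y^2\le M^2$ imply
$$\|C_\pm\|\le1,\qquad\|YM^{-1}\|=\|M^{-1}Y\|\le1/\varepsilon. \tag{8}$$

For any map of the form $\partial Z=LZ-ZR$, direct expansion gives
$$\partial W_\theta=\big(\partial X_\theta^--C_-\,\partial M\big)M^{-1}YC_++C_-(\partial Y)C_++C_-YM^{-1}\big(\partial X_\theta^+-(\partial M)C_+\big).$$
By Lemma 1(i), (8) and the triangle inequality,
$$q(W_\theta)\le\frac{q(X_\theta^-)+q(X_\theta^+)+2q(M)}{\varepsilon}+q(Y).$$
Lemma 1(ii) and (iii) give, in turn,
$$q(N),\,q(Y)\le\sqrt2\,q_0,\qquad q(X_\theta^\pm)\le q(X_\theta)\le(1+\sqrt2)q_0,\qquad q(M)\le4q_0 .$$
Hence $q(W_\theta)\le15q_0/\varepsilon$. By the definition of $g$,
$$\|W_\theta\|_2\le\frac{15x}{\varepsilon},\qquad\text{where }x=\frac{q_0}{\sqrt g}. \tag{9}$$

*Step 3: smoothing changes little on average.* Let $\Gamma=M-|X_\theta|$. Then $P_--C_-=P_-\Gamma M^{-1}$ and $P_+-C_+=M^{-1}\Gamma P_+$. By (8),
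$$\|P_-YP_+-W_\theta\|_2\le2\|\Gamma\|_2/\varepsilon. \tag{10}$$

The operator $\Gamma$ solves $M\Gamma+\Gamma|X_\theta|=\varepsilon^2N^2$. Write $\mathsf L_Z$ and $\mathsf R_Z$ for left and right multiplication by $Z$. Since these commute,
$$(\mathsf L_M+\mathsf R_{|X_\theta|})^2\ \ge\ \mathsf L_{M^2}+\mathsf R_{X_\theta^2}\ \ge\ \mathsf L_{\varepsilon^2N^2}+\mathsf R_{X_\theta^2}\ >\ 0 .$$
Inversion reverses the order. With $N=\sum_in_i|i\rangle\langle i|$ we obtain
$$\|\Gamma\|_2^2\le\varepsilon^4\big\langle N^2,(\mathsf L_{\varepsilon^2N^2}+\mathsf R_{X_\theta^2})^{-1}N^2\big\rangle=\varepsilon^4\sum_in_i^4\,\langle i|(\varepsilon^2n_i^2+X_\theta^2)^{-1}|i\rangle . \tag{11}$$

We now use spectral averaging, an identity familiar from random Schrödinger operators [25]:
$$\int_{\mathbb R}\frac{y}{y^2+X_\theta^2}\,d\theta=\pi N^{-1}\qquad(y>0). \tag{12}$$
To verify it, write
$$(X_\theta-iy)^{-1}=N^{-1/2}(Z-\theta)^{-1}N^{-1/2},\qquad Z=N^{-1/2}(X-iy)N^{-1/2}.$$
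The spectrum of $Z$ lies in the open lower half-plane. Closing the contour in the upper half-plane shows that the principal value of $\int(Z-\theta)^{-1}d\theta$ is $i\pi I$. Taking imaginary parts gives (12).

Apply (12) with $y=\varepsilon n_i$ to each term of (11). The result is
$$\int_{-1}^1\|\Gamma\|_2^2\,d\theta\le\pi\varepsilon^3\sum_in_i^2\le\pi\varepsilon^3 .$$
Together with (9), (10) and the Cauchy–Schwarz inequality, this gives
$$\kappa\le2\sqrt{2\pi\varepsilon}+\frac{30x}{\varepsilon}.$$

If $0<12x\le1$, choose $\varepsilon=(12x)^{2/3}$. Then $\kappa\le17.3\,x^{1/3}$, and (7) gives $\|[A,B]\|_1\le94\,x^{1/3}$. If $x=0$, let $\varepsilon\to0$. If $12x>1$, the claim follows from $\|[A,B]\|_1\le1$. ∎

**Lemma 3.** *Every state $\omega$ on $\mathbb C^2\otimes\mathcal H$ satisfies*
$$\mathcal F(\omega)\le\frac12+282\left(\frac{Q(\omega^{1/2})}{g}\right)^{1/6}.$$

**Proof.** Let $\mathsf T$ denote transposition of the reference qubit. A decoder commutes with $\mathsf T$ and contracts the trace norm, and $\|\phi^{\mathsf T}\|=1/2$. This gives the standard bound $\mathcal F(\omega)\le\frac12\|\omega^{\mathsf T}\|_1$ [26].

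Expand $\xi=\omega^{1/2}$ in Pauli matrices as $\xi=2^{-1/2}\sum_{\mu=0}^3\sigma_\mu\otimes\xi_\mu$. The $\xi_\mu$ are Hermitian, with $\sum_\mu\|\xi_\mu\|_2^2=1$ and $\sum_\mu Q(\xi_\mu)=Q(\xi)$. Multiplying out,
$$\omega^{\mathsf T}=(\xi^{\mathsf T})^2+\frac12\sum_{1\le j<l\le3}[\sigma_j,\sigma_l]^{\mathsf T}\otimes[\xi_j,\xi_l].$$
The first term is positive with trace $1$, and $\|[\sigma_j,\sigma_l]\|_1=4$. Therefore
$$\mathcal F(\omega)\le\frac12+\sum_{j<l}\|[\xi_j,\xi_l]\|_1 .$$
Apply Proposition 1 to each of the three commutators. ∎

### 3.4 Proof of Theorems 1 and 2: part III

Let $\varrho=\frac12I\otimes\rho$, and let $D(\omega)=\mathrm{Tr}\,\omega(\ln\omega-\ln\varrho)$ be the relative entropy. It obeys $0\le D(\omega)\le\Lambda$.

Comparisons between entropy production and the Dirichlet form of $\omega^{1/2}$ are known; see [27, 28]. We prove the version needed here.

**Lemma 4.** *Let $Q$ belong to $\Psi=\hat\Phi_t\Phi_t$. Then every state $\omega$ on $\mathbb C^2\otimes\mathcal H$ satisfies*
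$$D(\omega)-D(\Phi_t\omega)\ge\frac\pi4\,Q(\omega^{1/2}).$$

**Proof.** By continuity assume $\omega>0$. Then $\omega'=\Phi_t\omega>0$ as well, since $\Phi_t$ fixes $\varrho$. On the strip $0\le\mathrm{Re}\,z\le1$, define the bounded analytic function
$$G(z)=\mathrm{Tr}\left[\varrho^{-z/2}(\omega')^{z}\varrho^{-z/2}\ \Phi_t\big(\varrho^{z/2}\omega^{1-z}\varrho^{z/2}\big)\right].$$
For $\mathrm{Re}\,z=0$ we have $|G|\le1$, because $\Phi_t$ contracts the trace norm. For $\mathrm{Re}\,z=1$ we also have $|G|\le1$, because the unital completely positive map $X\mapsto\varrho^{-1/2}\Phi_t(\varrho^{1/2}X\varrho^{1/2})\varrho^{-1/2}$ contracts the operator norm.

Hence $u=1-\mathrm{Re}\,G$ is nonnegative and harmonic in the strip. On the real axis,
$$u(0)=0,\qquad u'(0)=D(\omega)-D(\omega'),$$
and
$$u(\tfrac12)=1-\big\langle(\omega')^{1/2},\tilde\Phi_t(\omega^{1/2})\big\rangle\ge1-\|\tilde\Phi_t(\omega^{1/2})\|_2\ge\tfrac12Q(\omega^{1/2}).$$
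The map $z\mapsto\tan\frac\pi2(z-\frac12)$ sends the strip onto the unit disk. Harnack's inequality then gives $u(x)\ge u(\frac12)\tan(\pi x/2)$ for $0<x\le\frac12$. Divide by $x$ and let $x\to0$. ∎

It remains to add up the entropy produced along a trajectory, an argument used to find metastable states in [29].

Suppose $\mathcal F(\Phi_{mt}\omega)\ge f>1/2$. Then $\omega_j=\Phi_{jt}\omega$ has $\mathcal F(\omega_j)\ge f$ for every $j\le m$, because a decoder can apply the remaining evolution itself. Lemmas 3 and 4 give
$$D(\omega_j)-D(\omega_{j+1})\ge\frac\pi4\left(\frac{f-1/2}{282}\right)^6g(t)\ge\frac{g(t)}{c_f}.$$
This also holds when $g(t)=0$. Summing over $j$,
$$D(\omega)-D(\Phi_{mt}\omega)\ge m\,g(t)/c_f . \tag{13}$$
The left side is at most $\Lambda$, which proves the upper bound in Theorem 2. The bounds on $\tau_f$ in that theorem follow by taking $t=t_f$.

Next, $1-\|\tilde\Phi_t(W)\|_2^2=2t\,\mathcal E(W)+O(t^2)$ uniformly on the unit sphere. Therefore $g(t)=2\gamma t+O(t^2)$. Replace $t$ by $t/m$ in (13) and let $m\to\infty$. We conclude, with a factor $2$ to spare, that
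$$\mathcal F(\Phi_t\omega)\ge f\quad\Longrightarrow\quad D(\omega)-D(\Phi_t\omega)\ge\gamma t/c_f . \tag{14}$$
This proves (4) and completes the proof of Theorem 1. ∎

**Proof of Corollary 1.** For (a), (14) gives $\gamma\le c_f\Lambda/T$. Apply the last statement of Lemma 2 to $e^{t\mathcal L_0}$ and the minimizer $W$.

For (b), combine $\gamma'\ge b\gamma$ with (4) for $\mathcal L'$ and the lower bound in (5) for $\mathcal L$.

For (c), the reference qubit stays maximally mixed. So $D(\omega)$ equals the mutual information between reference and memory, plus $\beta$ times the excess free energy of the memory. A control cannot increase the mutual information, so the controls raise $D$ by at most $\beta\mathcal W$ in total. Applying (14) to every interval between controls gives $\gamma T/c_f\le\Lambda+\beta\mathcal W$. ∎

## 4. Relaxation rate for stabilizer and subsystem codes

Let $H$ be a linear combination of gauge operators of a subsystem code with one logical qubit. Let $\bar\sigma_1,\bar\sigma_2,\bar\sigma_3$ be the bare logical Pauli operators, $P_s$ the syndrome projectors, and $\pi(s)=\mathrm{Tr}\,P_s\rho$. These operators commute with $H$. We identify a function $a(s)$ with the operator $\sum_sa(s)P_s$.

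Consider a Davies generator whose $K$ couplings are Pauli operators $E$. Write $s_E$ for the syndrome of $E$, and $E\bar\sigma_jE=\chi_j(E)\bar\sigma_j$.

A syndrome decoder assigns to each $s$ a Pauli correction $C(s)$ with syndrome $s$. It defines signs $\lambda_j(s)=\chi_j(C(s))$. Any two of these can be chosen freely, and they determine the third. As in [2], the syndrome $s$ is *good* if
$$\lambda_j(s+s_E)=\chi_j(E)\lambda_j(s)\quad\text{for all $j$ and all couplings $E$},$$
and *bad* otherwise.

For a nonempty set $\Omega$ of syndromes, let $\partial\Omega$ consist of those $s\in\Omega$ that are bad or have $s+s_E\notin\Omega$ for some $E$. Define
$$\epsilon_*=\min_{C,\,\Omega}\ \frac{\pi(\partial\Omega)}{\pi(\Omega)} .$$
When $\Omega$ contains all syndromes, the ratio is the quantity $\epsilon_{\rm qmem}$ of [2]. Thus $\epsilon_*\le\epsilon_{\rm qmem}$. Other choices of $\Omega$ allow storage in a metastable region of small Gibbs weight, as in [30].

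**Theorem 3.** *For every subsystem code Hamiltonian, $\gamma\le2Kh_{\max}\,\epsilon_*$.*

*Suppose further that $H=\sum_ir_iS_i$, where the $S_i\ne I$ are distinct and generate the stabilizer group of a stabilizer code, and that:*

- *each $S_i$ acts on at most $w$ qubits, and each qubit is acted on by at most $w$ of the $S_i$;*
- *$0<r_{\min}\le|r_i|\le r_{\max}$;*
- *the couplings are the $3n$ single-qubit Pauli operators, with $h(E,\nu)\ge h_{\min}>0$ whenever $E_\nu\ne0$.*

*Then $\gamma\ge c\,\epsilon_*^2$, where $c>0$ depends only on $w,r_{\min},r_{\max},h_{\min}$ and $\beta$.*

For these stabilizer codes, Theorem 1 gives
$$\frac{c'}{n\,\epsilon_*}\le\tau_f\le\frac{C'n}{\epsilon_*^2},$$
with constants independent of $n$. Some encoding and decoder achieve a superpolynomial storage time if and only if $\epsilon_*$ is superpolynomially small.

**Proof.** For a real function $a(s)$, equation (2) gives
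$$\mathcal E(\bar\sigma_j\,a\,\rho^{1/2})=\frac12\sum_{s,E}J(s,E)\,\big(a(s)-\chi_j(E)\,a(s+s_E)\big)^2, \tag{15}$$
where $J(s,E)=\sum_\nu h(E,\nu)\,\mathrm{Tr}(E_\nu P_s\rho E_\nu^\dagger)$. Detailed balance gives $J(s,E)=J(s+s_E,E)$. Since $\sum_\nu E_\nu^\dagger E_\nu=I$, we have $J(s,E)\le h_{\max}\pi(s)$. Under the further assumptions, $J(s,E)\ge h_{\min}\pi(s)$.

*Upper bound.* Take
$$W=(\bar\sigma_1\lambda_1+i\bar\sigma_2\lambda_2)\,\mathbf 1_\Omega\,\rho^{1/2}.$$
Then $W^2=0$ and $\|W\|_2^2=2\pi(\Omega)$. The energy $\mathcal E(W)$ is the sum of two expressions (15), with $a=\lambda_j\mathbf 1_\Omega$.

In each of them, a transition inside $\Omega$ contributes only if it starts at a bad syndrome, and then the square is at most $4$. A transition leaving $\Omega$ has square $1$, and its reverse contributes equally. Each expression is therefore at most $2Kh_{\max}\pi(\partial\Omega)$, which gives the upper bound.

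*Coherences between syndromes are fast.* From now on, "bounded" means bounded in terms of the listed parameters. Given $i$, choose a single-qubit Pauli operator $E$ anticommuting with $S_i$. Then
$$[H,E]E=2\sum_{l:\,S_lE=-ES_l}r_lS_l .$$
This sum is supported on at most $w^2$ qubits. Conjugate it by a Pauli operator $P$ on these qubits, multiply by the commutation sign of $P$ with $S_i$, and average over $P$. The result is $2r_iS_i$.

Each single-qubit Pauli operator is a sum of boundedly many jump operators with bounded frequencies, and $[H,E]=-\sum_\nu\nu E_\nu$. Hence $S_i$ is a polynomial in the jump operators whose degree, coefficients and number of terms are bounded.

For $X=O\rho^{1/2}$, put $\ell(Z)=\|[Z,O]\rho^{1/2}\|_2$. Equation (2) gives $\ell(E_\nu)^2\le2\mathcal E(X)/h_{\min}$. Also
$$\ell(ZZ')\le\|Z\|\,\ell(Z')+\ell(Z)\,\|\rho^{-1/2}Z'\rho^{1/2}\|,$$
and $\|\rho^{-1/2}E_\nu\rho^{1/2}\|\le e^{\beta|\nu|/2}$. It follows that, for a constant $c_0>0$ and all $i$ and $X$,
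$$\mathcal E(X)\ge\frac{c_0}4\,\ell(S_i)^2=\frac{c_0}4\,\|[S_i,X]\|_2^2. \tag{16}$$

Conjugation by a stabilizer or a logical Pauli operator sends each $E_\nu$ to $\pm E_\nu$, so it commutes with $\tilde{\mathcal L}$. The joint eigenspaces of these conjugations are therefore orthogonal for $\mathcal E$.

Write the minimizer of Definition 1 as $W=W_0+W'$, with $W_0=\sum_sP_sWP_s$. Each eigencomponent of $W'$ anticommutes with some $S_i$. So (16) gives
$$\gamma\ge\mathcal E(W_0)+c_0\|W'\|_2^2 .$$
If $\gamma\ge c_0/16$ we are done, because $\epsilon_*\le1$. We may thus assume $\|W'\|_2\le1/4$.

*Construction of a decoder.* Since $\|[W^\dagger,W]\|_1=2$, we have $\|[W_0^\dagger,W_0]\|_1\ge2-4\|W'\|_2\ge1$. Each $P_s$ has rank two, so
$$W_0=\sum_{\mu=0}^3\bar\sigma_\mu\,(a_\mu+ib_\mu)\,\rho^{1/2},$$
with $\bar\sigma_0=I$ and real functions $a_\mu,b_\mu$. In these terms,
$$\|[W_0^\dagger,W_0]\|_1=4\sum_s\pi(s)\,|\vec a(s)\times\vec b(s)| .$$
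Hence $\sum_s\pi|a_jb_l|\ge1/24$ for some $j\ne l$ in $\{1,2,3\}$.

Put $v=\min(|a_j|,|b_l|)$. Since $\sum_s\pi(a_j^2+b_l^2)\le1$, the Cauchy–Schwarz inequality gives $\sum_s\pi v^2\ge24^{-2}$. Choose the decoder so that $a_j=\lambda_j|a_j|$ and $b_l=\lambda_l|b_l|$.

*Construction of $\Omega$.* Define $d(s)\ge0$ by
$$d(s)^2=\sum_E\Big[\big(a_j(s)-\chi_j(E)a_j(s+s_E)\big)^2+\big(b_l(s)-\chi_l(E)b_l(s+s_E)\big)^2\Big].$$
By (15), $\sum_s\pi d^2\le2\gamma/h_{\min}$. For all $s$ and $E$ we have $v(s)-v(s+s_E)\le d(s)$. If $s$ is bad, one of the differences in $d(s)$ is, up to sign, a sum of absolute values, so $v(s)\le d(s)$.

As in the proof of Cheeger's inequality, take the level sets $\Omega_u=\{s:v(s)^2>u\}$ for $u>0$. The last two bounds show that $s\in\partial\Omega_u$ only for a set of $u$ of length at most $2v(s)d(s)$. Therefore
$$\epsilon_*\sum_s\pi v^2=\epsilon_*\int_0^\infty\pi(\Omega_u)\,du\le\int_0^\infty\pi(\partial\Omega_u)\,du\le2\sum_s\pi\,v\,d .$$
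The Cauchy–Schwarz inequality now gives $\epsilon_*\le48\sqrt{2\gamma/h_{\min}}$. ∎

For noncommuting gauge Hamiltonians, Theorem 1 still characterizes the storage time, but we do not claim that the syndrome distribution alone determines it. In particular, we have not evaluated $\gamma$ for the 3D Bacon–Shor model.

## 5. Gapped Hamiltonians and sharpness of the criterion

The low-temperature bound of [2] corresponds to another trial operator. Let $H$ have a gap $\Delta$ above a degenerate ground space with projector $P_0$, and suppose $P_0A_kP_0\propto P_0$ for all $k$. Take $W=|1\rangle\langle0|$ for two orthonormal ground states.

In (1), all terms with $|\nu|<\Delta$ vanish. For $\nu\le-\Delta$ only $A_{k,\nu}W$ survives, and for $\nu\ge\Delta$ only $WA_{k,\nu}$ survives. Each surviving term carries a rate of at most $h_{\max}e^{-\beta\Delta}$. Hence
$$\gamma\le Kh_{\max}e^{-\beta\Delta}.$$
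The thermal and ground-state storage times of [2] thus follow from the same variational principle.

Finally, neither side of (5) can be improved by more than a constant factor. The lower bound is tight whenever $\Lambda=O(1)$, by (5) itself. For the upper bound, fix $\beta>0$ and attach a qubit to a ladder:
$$\mathcal H=\mathbb C^2\otimes\mathbb C^{m+1},\qquad H=I\otimes\sum_{j=0}^mj\,|j\rangle\langle j| .$$
Use the Davies couplings $I\otimes(|j\rangle\langle j+1|+|j+1\rangle\langle j|)$ for $0\le j<m$ and $\sigma_\alpha\otimes|0\rangle\langle0|$ for $\alpha=1,2,3$. Take the rates $h(\nu)=\min(1,e^{\beta\nu})$. Then $\Lambda=\beta m+O(1)$.

A qubit stored at level $m$ is untouched until at least $m$ downward jumps have occurred. The expected number of such jumps by time $t$ is at most $t$. So $F(t)\ge1-t/m$, and $\tau_f\ge(1-f)m$.

On the other hand, for $X=\sum_{j,l}X_{jl}\otimes|j\rangle\langle l|$, equation (1) gives
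$$\mathcal E(X)\ge\frac12\sum_{j\ne l}\|X_{jl}\|_2^2+\sum_{j<m}\|X_{j+1,j+1}-e^{-\beta/2}X_{jj}\|_2^2+4\left\|X_{00}-\tfrac12(\mathrm{Tr}\,X_{00})I\right\|_2^2 .$$
The sequence $X_{jj}-e^{-\beta j/2}X_{00}$ is the convolution of the differences in the middle sum with a summable geometric sequence. Young's inequality therefore gives
$$\mathcal E(X)\ge c(\beta)\,\min_{z\in\mathbb C}\|X-z\rho^{1/2}\|_2^2,$$
with $c(\beta)>0$ independent of $m$.

If $W^2=0$ and $\|W\|_2=1$, then $W$ and $W^\dagger$ are orthonormal, and their overlaps with $\rho^{1/2}$ have equal modulus. Hence $|\langle\rho^{1/2},W\rangle|^2\le1/2$, and $\gamma\ge c(\beta)/2$. For this family $\tau_f=\Theta(\Lambda/\gamma)$ as $m\to\infty$, so the factor $\Lambda$ in Theorem 1 is necessary.
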